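\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\big\langle #1\big\rangle_g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title{The Schlesinger Equations and $\Theta$-Functions of Infinite Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
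\maketitle

\begin{abstract}
Kitaev and Korotkin expressed the solutions of the $2\times2$ Schlesinger system with anti-diagonal monodromy, and their $\tau$-function, through hyperelliptic theta functions. We extend both formulas to infinitely many poles. We start from a Riemann--Hilbert problem on a compact subset of the real line, with arbitrary unitary multipliers in its gaps, and deform the poles and the monodromy into the complex domain. The theta series diverges in general, and we replace it by an absolutely convergent integral over holomorphic differentials. The formulas hold, with no condition on the size or the spacing of the gaps, whenever the initial problem is solvable in the Hardy class, and more generally whenever its finite genus approximations have a limit. These approximations are bounded uniformly in the multipliers if and only if the critical values of the Green function are summable. They are bounded in probability if and only if these values are square summable.
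\end{abstract}

\section{Introduction}

Consider the inverse monodromy problem for an $\mathrm{SL}(2,\C)$-valued function $\Phi(\la)$ which equals $I$ at infinity and has exponents $\pm\frac14$ and prescribed monodromy at the points $\la_1,\la_2,\dots$. Near $\la_j$ write
\[
\Phi_\la\Phi^{-1}=\frac{A_j}{\la-\la_j}+\hat A_j+O(\la-\la_j).
\]
If the monodromy is kept fixed, the residues obey the Schlesinger equations
\begin{equation}\label{sch}
\frac{\partial A_j}{\partial\la_i}=\frac{[A_i,A_j]}{\la_i-\la_j}\quad(i\ne j),\qquad
\frac{\partial A_j}{\partial\la_j}=[\hat A_j,A_j],
\end{equation}
and the $\tau$-function is defined by
\begin{equation}\label{taudef}
\frac{\partial\ln\tau}{\partial\la_j}=\tr A_j\hat A_j .
\end{equation}
For finitely many poles $\hat A_j=\sum_{i\ne j}A_i/(\la_j-\la_i)$, and these are the usual equations. As written, they also make sense for infinitely many poles.

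For $2g+2$ poles and anti-diagonal monodromy the problem was solved by Kitaev and Korotkin \cite{KK} and by Deift, Its, Kapaev and Zhou \cite{DIKZ}. The main theorem of \cite{KK} is the formula
\begin{equation}\label{KK}
\tau=\frac{\Theta[p,q](0)}{\sqrt{\det\mathcal A}}\prod_{j<k}(\la_j-\la_k)^{-1/8}
=\mathrm{const}\cdot\frac{\Theta[p,q](0)}{\Theta[0,0](0)}\prod_{j<k}(\la_j-\la_k)^{(-1)^{j+k}/8}.
\end{equation}
Here $\Theta$ and the matrix of $a$-periods $\mathcal A$ belong to the curve $w^2=\prod(\la-\la_j)$, and the second equality is Thomae's formula. This result has been extended to quasi-permutation monodromy of any rank \cite{Kor,KoK} and to orthogonal groups \cite{BGM}, and a version for general monodromy has been proposed in \cite{HN}. In all these works the genus is finite.

In infinite genus two theories are available. McKean and Trubowitz \cite{MT} and Feldman, Kn\"orrer and Trubowitz \cite{FKT} sum the theta series when the handles of the curve are small; renormalized versions for special curves are found in \cite{EM,MSS}. The theory of Widom \cite{W} and of Sodin and Yuditskii \cite{SY} allows far more general real curves, but it works with reproducing kernels in place of theta functions. As far as we know, neither gives an analogue of \eqref{KK}. The series itself has a narrow range: it diverges already when the branch points form a geometric progression (see the Appendix).

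In this paper we prove \eqref{KK} for $g=\infty$ without assuming that the handles are small. The initial data are a compact set $E\subset\R$ and an arbitrary real number $\al_j$ for each gap of $E$. Closing all but $g$ of the bounded gaps gives a solution $\Psi_g$ of the type found in \cite{KK}. The terms of its theta series define a probability measure $\mu_g$ on holomorphic differentials. We show that the $\Psi_g$ converge if and only if the $\mu_g$ converge to a measure $\mu$ (Theorem \ref{th:mu}). In that case we move the poles into the complex plane by a diffeomorphism $f$, change finitely many monodromy parameters arbitrarily, and obtain
\begin{equation}\label{main}
\tau=\frac{\Theta(0)}{\Theta_0(0)}\prod_{j<k}(\la_j-\la_k)^{(-1)^{j+k}/8},\qquad
\Theta(0)=\int\exp\Big(\pi i\iint\eta\wedge\eta^f+\dots\Big)\,d\mu(\eta).
\end{equation}
Here $\eta^f$ is the differential on the deformed curve with the same $a$-periods as $\eta$. The dots are terms of degree at most one in $\eta$ which carry the change of monodromy, and $\Theta_0$ corresponds to the zero characteristic. The integral converges absolutely for every such deformation, however large; this is the main analytic point. It vanishes exactly when the inverse monodromy problem has no solution, and otherwise it gives that solution (Theorems \ref{th:sol} and \ref{th:tau}). If $E$ has finitely many gaps, we recover the theorems of \cite{KK} in full.

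We also determine how far the construction reaches. Let $h_j$ be the supremum over the $j$th gap of the Green function of $\CP\setminus E$ with pole at infinity.
\begin{itemize}
\item If the initial problem has a solution in the Hardy class $H^2$, then the $\Psi_g$ converge to it. For a set that is homogeneous in the sense of Carleson this happens for every $\al$ (Theorem \ref{th:hardy}).
\item The $\Psi_g$ are bounded uniformly in $\al$ if and only if $\sum h_j<\infty$. They are bounded in probability, for random $\al$, if and only if $\sum h_j^2<\infty$ (Theorem \ref{th:widom}). The first condition is Widom's. The second carries \eqref{main} beyond the Widom class for almost every $\al$.
\end{itemize}

Section 2 states the problem and collects the finite genus formulas. The theta function is constructed in Section 3, and Section 4 derives the solution and the $\tau$-function. Section 5 treats the convergence of $\Psi_g$. The Appendix gives the exact condition under which the classical series converges.

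\section{The Inverse Monodromy Problem}

Let $E\subset\R$ be a compact set without isolated points. Its bounded gaps are $I_j=(x_{2j+1},x_{2j+2})$, $j\ge1$, listed in any order. The gap $I_0$ contains $\infty$ and has the ends $x_1=\max E$ and $x_2=\min E$. Let $\Lambda$ be the closure of $\{x_j\}$, and let $K$ be the set of accumulation points of $\{x_j\}$. The set $K$ is nowhere dense in $\R$, but it may have positive length. We call the points $x_j\notin K$ \emph{poles}. Our only standing assumption is that $x_1$ is a pole; it serves as the base point of all integrals.

Let $\al=(\al_1,\al_2,\dots)$ be real, $\al_0=0$, and put $\sigma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, $\sigma_3=\mathrm{diag}(1,-1)$. The \emph{initial problem} asks for $\Psi$ holomorphic in $\C\setminus\R$ with
\begin{equation}\label{RH}
\Psi(\infty)=I,\qquad \Psi_+=\Psi_-J,\qquad J=\sigma\ \text{ on }E,\qquad J=e^{2\pi i\al_j\sigma_3}\ \text{ on }I_j .
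\end{equation}
The monodromy around each pole is then anti-diagonal. Put $E_g=E\cup\bigcup_{j>g}I_j$, and let $\Psi_g$ be the solution for $E_g$ that is $O(|\la-x_j|^{-1/4})$ at the ends of the gaps. It exists by Proposition \ref{prop:KK} and \eqref{thetag} below. Uniqueness gives
\begin{equation}\label{sym}
\Psi_g(\bar\la)=\sigma_3\overline{\Psi_g(\la)}\sigma_3 .
\end{equation}
A \emph{Hardy solution} is a function with $\Psi-I\in H^2(\C^\pm)$ which satisfies \eqref{RH} almost everywhere. A \emph{limit solution} is a limit of $\Psi_g$ along some sequence of $g$, uniform on compact subsets of $\CP\setminus\Lambda$, boundary values included. We shall see that every Hardy solution is a limit solution.

We now deform the problem. A triple $(f,p,q)$ is \emph{admissible} if
\begin{itemize}
\item $f$ is a smooth orientation-preserving diffeomorphism of $\CP$, conformal near $\Lambda\cup\{\infty\}$, with $f(z)=z+O(1/z)$ at infinity;
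\item $p$ and $q$ are complex sequences with $(p_j,q_j)=(\al_j,0)$, except for finitely many $j\ge1$ for which both ends of $I_j$ are poles.
\end{itemize}
Put $\la_j=f(x_j)$ and $\rho(x)=\sum_{I_j>x}q_j$. Given a limit solution $\Psi$, the \emph{deformed problem} asks for $\Phi$ holomorphic off $f(\R)$ such that:
\begin{enumerate}
\item[1)] $\Phi(\infty)=I$, and $\Phi=O(|\la-\la_j|^{-1/4})$ at the poles;
\item[2)] off $f(\Lambda)$ we have $\Phi_+=\Phi_-e^{2\pi ip_j\sigma_3}$ on $f(I_j)$, and $\Phi_+=\Phi_-e^{-2\pi i\rho(x)\sigma_3}\sigma$ at $f(x)$, $x\in E$;
\item[3)] near each $x\in K$ the matrix $(\Phi\circ f)\,e^{-\pi i\rho(x)\sigma_3}\Psi^{-1}$ extends holomorphically.
\end{enumerate}
The last condition says that the singularity at $K$ is preserved. If $\Psi$ is a Hardy solution, it means that $\Phi$ is locally of class $H^2$ and satisfies 2) almost everywhere. By Liouville's theorem $\det\Phi=1$ and $\Phi$ is unique.

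Let us recall the case of finite genus. The curve $\cL_g$ consists of two copies of $\Omega_g=\CP\setminus E_g$ glued crosswise along $E_g$. The cycle $a_j$ lies on the first sheet and runs counterclockwise around the part of $E_g$ to the right of $I_j$. The cycle $b_j$ is the oval over $I_j$, directed to the right on the first sheet. We regard the curve with branch points $\la_1,\dots,\la_{2g+2}$ as the same surface, with the conformal structure pulled back by $f$. It has $a$-normalized differentials $dU^f_j$, period matrix $B^f$ and prime form $\cE_g$; we omit $f$ when it is the identity. For a 1-chain $D$ put
\[
\Theta_g[p,q](D)=\sum_{n\in p+\Z^g}\exp\Big(\pi i\,n\cdot B^fn+2\pi i\,n\cdot\Big(q+\int_DdU^f\Big)\Big).
\]
For points $P,Q$ of the universal covering, $P-Q$ denotes a path from $Q$ to $P$. The Szeg\H o kernel is
\[
S_g(P,Q)=\frac{\Theta_g[p,q](P-Q)}{\Theta_g[p,q](0)\,\cE_g(P,Q)} .
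\]
Let $D_{kl}(\la)$ be the path which goes from $\infty$ on sheet $k$ to $\la_1$ along $f((x_1,\infty))$, and then to the point $\la^{(l)}$ of sheet $l$ without crossing $f(\R)$.

\begin{proposition}[\cite{KK,DIKZ,Kor}]\label{prop:KK}
The deformed problem for $E_g$ is solvable if and only if $\Theta_g[p,q](0)\ne0$. Its solution satisfies
\begin{equation}\label{szego}
\big[\Phi_g(\nu)^{-1}\Phi_g(\la)\big]_{kl}=(\la-\nu)\,\frac{S_g(\la^{(l)},\nu^{(k)})}{\sqrt{d\la}\sqrt{d\nu}},
\end{equation}
where the paths pass through $\la_1$ as above and the branches do not depend on $p,q$. The residues solve \eqref{sch}, and $\tau$ is given by \eqref{KK}. For $p=q=0$ the solution is
\[
\Phi_g=e^{\varphi_g\sigma},\qquad \varphi_g(\la)=\frac1{4i}\int_{f(E_g)}\frac{dx}{x-\la}.
\]
\end{proposition}

We shall also use Fay's identity \cite[Ch.~II]{Fay}, which holds on every compact Riemann surface:
\begin{equation}\label{fay}
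\frac{\Theta_g[p,q]\big(\sum_{i=1}^m(P_i-Q_i)\big)}{\Theta_g[p,q](0)}
=\det\big(S_g(P_i,Q_j)\big)\,\frac{\prod_{i,j}\cE_g(P_i,Q_j)}{\prod_{i<j}\cE_g(P_i,P_j)\cE_g(Q_j,Q_i)} .
\end{equation}

Let $\cL$ be the two-sheeted covering of $\CP\setminus K$ glued crosswise along $E\setminus K$. It is connected, and each compact $W\subset\cL$ is a part of $\cL_g$ for large $g$. We write $\|\eta\|_W^2=i\iint_W\eta\wedge\bar\eta$. The map $f$ changes the conformal structure only on a compact set $W_f\subset\cL$. Let $*_f$ be the new Hodge star.

Square integrable 1-forms on $\cL_g$ are pairs of forms on $\C$, so they make up one Hilbert space for all $g$. Let $Z_g$ be the subspace of forms that are closed on $\cL_g$ and have zero $a$-periods. Let $\cP_g$ be the projection onto $Z_g$ that is orthogonal in the new structure.

\begin{lemma}\label{lem:ab}
The projections $\cP_g$ converge strongly to an operator $\cP$. If $\eta$ is holomorphic on $\cL_g$, then
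\begin{equation}\label{etaf}
\eta^f=\eta-\cP_g(\eta-i*_f\eta)
\end{equation}
is holomorphic in the new structure and has the same $a$-periods. The prime forms converge locally uniformly on the universal covering of $\cL$, and the limit has no additional zeros. If both ends of $I_j$ are poles, then $dU_j^f$ converges as well.
\end{lemma}

\begin{proof}
A form in $Z_g$ is exact on each sheet. Split it under the exchange of sheets. The even part is $du$ with $u$ an arbitrary function of finite energy in the plane, for every $g$. For the odd part, $u_++u_-$ is constant on each interval of $E_g$. Split this $u$ further under $\la\mapsto\bar\la$. The even component is a function of finite energy that is constant on each interval of $E_g$. The odd component is a function of finite energy in $\C^+$ that vanishes on $I_0,\dots,I_g$. The first of these spaces increases with $g$, and the second decreases. Hence the projections $\cP_g^0$ for $f=\mathrm{id}$ converge strongly. The new scalar product is given by a bounded operator $T\ge c>0$, so $\cP_g=(\cP^0_gT\cP^0_g+1-\cP^0_g)^{-1}\cP^0_gT$ converges too.

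By the bilinear relations $Z_g^\perp=*_fZ_g$. The form $\gamma=\eta-i*_f\eta$ satisfies $*_f\gamma=i\gamma$, and therefore $\gamma=\zeta-i*_f\zeta$ with $\zeta=\cP_g\gamma$. Thus $\eta-\zeta$ is closed and of type $(1,0)$.

The same construction applies to $-d\big(\chi/(s-s(Q))\big)$, where $s$ is a local coordinate and $\chi$ is a cut-off function. It gives the normalized bidifferential $\mathcal B_g(\cdot,Q)$, which therefore converges. It remains to use
\[
2\pi i\,dU^f_j=\oint_{b_j}\mathcal B_g,\qquad
\ln\frac{\cE_g(P,Q)}{\cE_{g'}(P,Q)}=-\frac12\int_Q^P\!\!\int_Q^P(\mathcal B_g-\mathcal B_{g'}).\qedhere
\]
\end{proof}

The form $\eta-i*_f\eta$ is supported in $W_f$. Hence \eqref{etaf} makes sense for any $\eta$ holomorphic near $W_f$. With $\cP$ in place of $\cP_g$, it defines $\eta^f$ for every holomorphic differential on $\cL$, whatever its growth at $K$.

\section{The $\Theta$-Function of Infinite Genus}

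For the initial problem $B=iY$ with $Y$ real and positive, and
\begin{equation}\label{thetag}
\theta_g(\al):=\Theta_g[\al,0](0)=\sum_{n\in\al+\Z^g}e^{-\pi n\cdot Yn}>0 .
\end{equation}
Choose $n$ with probability $e^{-\pi n\cdot Yn}/\theta_g(\al)$. Let $\mu_g$ be the law of the differential $\eta=n\cdot dU$, and let $\av{\cdot}$ denote the mean. Then $\|\eta\|_{\cL_g}^2=2\,n\cdot Yn$ and
\begin{equation}\label{char}
\frac{\Theta_g[\al,0](D)}{\theta_g(\al)}=\av{e^{2\pi i\int_D\eta}} .
\end{equation}
We say that $\mu_g\to\mu$ if the laws of the restrictions of $\eta$ to each compact subset of $\cL$ converge weakly. Then $\mu$ is a probability measure on the holomorphic differentials on $\cL$ whose $a$-periods lie in $\al_j+\Z$.

The anti-involution $\dagger:\la^{(1)}\leftrightarrow\bar\la^{(2)}$ fixes the points over $E_g$, and $\eta(P^\dagger)=\overline{\eta(P)}$. We lift it to the universal covering so that it fixes $x_1$. Then
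\[
\int_{P^\dagger}^P\eta=2iV(P),\qquad\text{where}\quad V(P)=\im\int_{x_1}^P\eta .
\]
Constants below do not depend on $g$.

\begin{theorem}\label{th:mu}
Along any sequence of $g$, the solutions $\Psi_g$ converge if and only if the measures $\mu_g$ converge. In that case, for every compact $W\subset\cL$ there is $c>0$ such that
\begin{equation}\label{crude}
\av{e^{c\|\eta\|_W^2}}\le C .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that the $\Psi_g$ converge. By \eqref{szego}, Lemma \ref{lem:ab} and the maximum principle, the holomorphic functions $S_g\cE_g$ converge locally uniformly. Let $T_m$ be the left side of \eqref{fay}. Take $P$ in a compact set. Let $P_i$ and $Q_i$ run through coordinate discs of a fixed small radius centered at $P$ and $P^\dagger$, with coordinates $s_i$ and $t_i$. Expanding the determinant gives
\[
\Big|T_m\prod_{i<j}(s_i-s_j)(t_i-t_j)\Big|\le C^{m^2}.
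\]
The coefficient of $\prod(s_it_i)^{i-1}$ on the left is $\pm T_m(0)$. So Cauchy's inequality and \eqref{char}, applied to $P$ and to $P^\dagger$, give
\[
\av{e^{\pm4\pi mV(P)}}\le C^{m^2},\qquad m=1,2,\dots
\]
Hence $\av{e^{cV(P)^2}}\le C$, locally uniformly in $P$. Since $V$ is harmonic, $\|\eta\|_W$ is bounded by a multiple of the $L^2$ norm of $V$ on a larger compact set. Jensen's inequality now gives \eqref{crude}, and by Montel's theorem the $\mu_g$ are tight.

By \eqref{fay} each $T_m$ converges. Differentiating in $P_1,\dots,P_m$ and putting $Q_i=P_i$, we see that the moments $\av{\eta(P_1)\cdots\eta(P_m)}$ converge. They include the moments with conjugate factors, because $\overline{\eta(P)}=\eta(P^\dagger)$. By \eqref{crude} the moments determine the limit.

Conversely, suppose that the $\mu_g$ converge. Put $M=\Psi_g(\bar\la)^{-1}\Psi_g(\la)$. By \eqref{sym}, $M_{22}=\overline{M_{11}}$. By \eqref{szego} and \eqref{char}, $M_{12}M_{21}$ is $\av{e^{4\pi V}}\av{e^{-4\pi V}}$ times a factor independent of $\al$. For $\al=0$ the matrix $M$ is a rotation, so this factor is negative. Thus $\det M=1$ implies $|M_{12}M_{21}|\le1$, that is,
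\[
\av{e^{4\pi V(P)}}\av{e^{-4\pi V(P)}}\le\frac{|\cE_g(P,P^\dagger)\,d\la|^2}{|\la-\bar\la|^2}.
\]
This holds on the whole universal covering, since $S_g(P,Q)S_g(Q,P)$ is single-valued. By tightness both factors on the left are locally bounded below. Their logarithms are subharmonic, and the logarithm of the right side has a locally integrable majorant independent of $g$. So both factors are locally bounded above. By the Cauchy--Schwarz inequality the functions $S_g\cE_g=\av{\exp2\pi i\int_Q^P\eta}$ form a normal family. By the first part of the proof, every limit point equals $\int\exp(2\pi i\int_Q^P\eta)\,d\mu$. Hence the $\Psi_g$ converge.
\end{proof}

From now until the end of Section 4 we fix a limit solution, and $g$ runs through the large terms of the corresponding sequence. For an admissible triple put
\[
\omega=\eta^f+\sum_j(p_j-\al_j)\,dU^f_j ,
\]
and for a chain $D$ in $\cL$ define
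\begin{equation}\label{Theta}
\begin{split}
\Theta(D)=\int\exp\Big\{&\pi i\iint_{W_f}\eta\wedge\eta^f+\pi i\sum_j(p_j-\al_j)\oint_{b_j}(\eta^f+\omega)\\
&+2\pi i\sum_jq_j\oint_{a_j}\omega+2\pi i\int_D\omega\Big\}\,d\mu(\eta).
\end{split}
\end{equation}
All the sums are finite.

\begin{theorem}\label{th:Theta}
The integral \eqref{Theta} converges absolutely for every admissible triple, and
\begin{equation}\label{lim}
\Theta(D)=\lim\frac{\Theta_g[p,q](D)}{\theta_g(\al)} .
\end{equation}
The quotients are locally bounded in smooth families of admissible triples and chains for which the sets $W_f$ lie in a fixed compact set. In particular, $\Theta$ is holomorphic in any finite collection of poles $\la_j$ and entire in the free parameters $p_j,q_j$.
\end{theorem}

The bound \eqref{crude} suffices only for $f$ close to the identity. For general $f$ we need a Gaussian estimate with the sharp constant. Fix points $z_1,\dots,z_k\in\C^+$ on the first sheet and put $L(n)=-4\pi\big(V(z_1),\dots,V(z_k)\big)$. Let $\Gamma_g$ be the covariance matrix that $L$ would have if $n\in\R^g$ had a density proportional to $e^{-\pi n\cdot Yn}$. These matrices are bounded, because $|L|\le C\|\eta\|_{\cL_g}$.

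\begin{lemma}\label{lem:lap}
For every $\delta>0$ there is $C$ such that
\[
\ln\av{e^{t\cdot L}}\le\tfrac12\,t\cdot(\Gamma_g+\delta)t+C\qquad(t\in\R^k).
\]
\end{lemma}

\begin{proof}
We use the following facts on a finitely connected domain with a unitary character $\al$ \cite[Ch.~VI]{Fay}. On its Schottky double, with the $a$-cycles inside the domain, the period matrix is $iY$. Define $\theta$ by \eqref{thetag}, and a real vector $\xi(z)$ by $\int_{z^\dagger}^zdU=iY\xi(z)$. The Green function of the domain is
\[
G(z,w)=\ln\big|\cE(z,w^\dagger)/\cE(z,w)\big|-\pi\,\xi(z)\cdot Y\xi(w).
\]
The Szeg\H o kernel with characteristic $[\al,0]$ satisfies $S_\al(z,w^\dagger)=-ik_\al(z,w)$. Here $k_\al$ is the reproducing kernel of the Hardy space of half-order differentials $v\sqrt{dz}$ with character $\al$ and squared norm $\frac1{2\pi}\oint|v|^2|dz|$. Moreover,
\[
S_\al(P,Q)=-S_{-\al}(Q,P)=\overline{S_{-\al}(P^\dagger,Q^\dagger)} .
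\]

Take $m$ distinct points $\zeta_i$ of the domain with signs $\ep_i$. Denote those with sign $+$ by $z$ and the others by $w$. Apply \eqref{fay} to the chain $\sum\ep_i(\zeta_i-\zeta_i^\dagger)$ and complete the square in the theta series. This gives
\begin{equation}\label{fayreal}
\ln\frac{\theta\big(\al+\sum\ep_i\xi(\zeta_i)\big)}{\theta(\al)}=\ln|\det M|+\sum_{i,j}\ep_i\ep_jG(\zeta_i,\zeta_j),\qquad
M=\begin{pmatrix}k_\al(z,z')&S_\al(z,w')\\[2pt]-\overline{S_\al(z',w)}&\overline{k_{-\al}(w,w')}\end{pmatrix},
\end{equation}
where $G(\zeta,\zeta)$ is the regular part of $G$.

We compare $\Omega_g$, whose double is $\cL_g$, with a fixed domain $\Omega'\Subset\CP\setminus E$ that has analytic boundary and contains $\infty$. Primes on $M$, $G$, $S$ and $\theta$ refer to $\Omega'$. The Hermitian part $H$ of $M'$ consists of the two Gram matrices on the diagonal. The kernels $k_{\pm\al}$ of $\Omega_g$, and the difference $S_\al-S'_\al$, are regular and bounded on $\overline{\Omega'}\times\overline{\Omega'}$, uniformly in $g$. So they have bounded norms in the tensor products of the Hardy spaces of $\Omega'$ and their conjugates. The reproducing property then gives
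\[
\|H^{-1/2}(M-M')H^{-1/2}\|\le C,
\]
with $C$ independent of $m$ and of the points. The matrix $H^{-1/2}M'H^{-1/2}$ is the identity plus a skew-Hermitian matrix, so its inverse has norm at most one. Therefore $|\det M|\le(1+C)^m|\det M'|$. The function $\theta'$ is periodic and positive. Subtracting the two identities \eqref{fayreal}, we obtain
\[
\ln\frac{\theta_g\big(\al+\sum\ep_i\xi(\zeta_i)\big)}{\theta_g(\al)}\le\sum_{i,j}\ep_i\ep_j(G_g-G')(\zeta_i,\zeta_j)+C(m+1).
\]
By continuity the points may now coincide.

We have $G'\le G_g\le G_{\CP\setminus E}$, so we can choose $\Omega'$ with $0\le(G_g-G')(z_i,z_j)\le\delta/4k$. Let $t\in\Z^k$ and $\xi=\sum t_i\xi(z_i)$. Then
\[
\av{e^{t\cdot L}}=e^{\pi\xi\cdot Y\xi}\,\frac{\theta_g(\al+\xi)}{\theta_g(\al)},\qquad \pi\,\xi\cdot Y\xi=\tfrac12\,t\cdot\Gamma_gt .
\]
This proves the lemma for integer $t$. A real $t$ is a convex combination of the vertices of a unit cube of the lattice. The left side of the inequality is convex, and averaging over these vertices raises the quadratic form by a bounded amount.
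\end{proof}

\begin{lemma}\label{lem:quad}
Let $W\subset\cL$ be compact, $C_0>0$ and $0<\kappa<1$. There is $C$ such that $\av{e^{\pi R(n)}}\le C$ for every real quadratic form $R$ on $\R^g$ with
\[
|R(n)|\le C_0\|\eta\|_W^2,\qquad R(n)\le(1-\kappa)\,n\cdot Yn .
\]
\end{lemma}

\begin{proof}
Choose a connected open set $W'\Subset\cL$ containing $W$, a disc in $\C^+$, and a path from $x_1$ to that disc. For every $\ep>0$ there are points $z_1,\dots,z_k$ of the disc and a constant $C_\ep$ such that
\[
\|\eta\|_W\le C_\ep|L|+\ep\|\eta\|_{W'}
\]
for all $\eta$ holomorphic in $W'$. Otherwise Montel's theorem would give a nonzero $\eta$ with $V=0$ on a dense subset of the disc. Take $\delta=\ep^2/2C_\ep^2$ and put
\[
N(n)=\tfrac12L(n)\cdot(\Gamma_g+\delta)^{-1}L(n)
=\min_{n=n_1+n_2}\Big(\pi\,n_1\cdot Yn_1+\frac{|L(n_2)|^2}{2\delta}\Big),
\]
where $n_1,n_2\in\R^g$. For the minimizing decomposition we have $\|\eta_1\|_{W'}\le\sqrt N$ and $\|\eta_2\|_W\le\ep(2\sqrt N+\|\eta\|_{W'})$. Hence
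\begin{equation}\label{Rbound}
\pi R(n)\le(1-\kappa)N+C_1\ep\big(N+\|\eta\|_{W'}^2\big)\qquad(\ep\le1),
\end{equation}
where $C_1$ depends only on $C_0$.

For $0<\beta<1$, the function $e^{\beta N}$ is the mean of $e^{t\cdot L}$ over a centered Gaussian vector $t$ with covariance $\beta(\Gamma_g+\delta)^{-1}$. So Lemma \ref{lem:lap} gives $\av{e^{\beta N}}\le C(1-\beta)^{-k/2}$. Let $c$ be the constant of \eqref{crude} for $\overline{W'}$, and choose $\ep$ with $C_1\ep\le\min(\kappa/2,c\kappa/4)$. The lemma follows from \eqref{Rbound} by H\"older's inequality with the exponents $(1-\kappa/4)^{-1}$ and $4/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Theta}]
On $\cL_g$ we have $\eta^f=n\cdot dU^f$ and $\omega=(n+p-\al)\cdot dU^f$. The form $\eta\wedge\eta^f$ vanishes off $W_f$, and the bilinear relations give
\[
\iint_{W_f}\eta\wedge\eta^f=n\cdot(B^f-B)n .
\]
It follows that the quotient in \eqref{lim} is exactly the integral \eqref{Theta} formed with $\mu_g$ and $\cP_g$. Its integrand $F_g$ depends only on the restriction of $\eta$ to a fixed compact set $W$. By Lemma \ref{lem:ab}, $F_g(\eta_g)\to F(\eta)$ whenever $\eta_g\to\eta$ on $W$, where $F$ is the integrand of \eqref{Theta}. So it is enough to bound $\av{|F_g|^s}$ for some $s>1$.

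We have
\[
|F_g|\le\exp\big(\pi R_0(n)+C\|\eta\|_W+C\big),\qquad R_0(n)=n\cdot(Y-\im B^f)n,\qquad |R_0(n)|\le C\|\eta\|_W^2 .
\]
The number $n\cdot\im B^fn$ is the least energy, in the new structure, of a real closed form with $a$-periods $n$. Indeed, it is the energy of $\re\eta^f$, and this form is orthogonal to $Z_g$. The two energies are comparable, so $\im B^f\ge\kappa Y$ with $\kappa>0$ depending only on the dilatation of $f$. Therefore Lemma \ref{lem:quad} applies to $R=sR_0+\ep\|\eta\|_W^2$ when $s-1$ and $\ep$ are small. This gives the required bound. All constants are locally uniform in families, and holomorphy follows from Vitali's theorem.
\end{proof}

\section{Solutions of the Schlesinger System and the Tau Function}

For $\al=0$ the whole sequence $\Psi_g=e^{\varphi_g\sigma}$ converges. Let $\Theta_0$ be the function \eqref{Theta} for $\al=p=q=0$ and the given $f$. Put $\varphi(\la)=\frac1{4i}\int_{f(E)}dx/(x-\la)$.

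\begin{theorem}\label{th:sol}
Let $\Psi$ be a limit solution and let $(f,p,q)$ be admissible. Then $\Theta_0(0)\ne0$. The deformed problem is solvable if and only if $\Theta(0)\ne0$, and its solution is
\begin{equation}\label{Phi}
\Phi_{kl}(\la)=\big(e^{\varphi(\la)\sigma}\big)_{kl}\,\frac{\Theta(D_{kl}(\la))\,\Theta_0(0)}{\Theta(0)\,\Theta_0(D_{kl}(\la))} .
\end{equation}
\end{theorem}

\begin{proof}
Let $f_t$ be the normalized diffeomorphism whose Beltrami coefficient is $t$ times that of $f$. It depends holomorphically on $t$ in a disc of radius greater than one. The admissible triples $(f_t,\al+t(p-\al),tq)$ join the initial problem to the deformed one. By Theorem \ref{th:Theta}, $\Theta(0)$ and $\Theta_0(0)$ are holomorphic in $t$, and both equal $1$ at $t=0$. Since $\Theta_g[0,0](0)$ has no zeros, Hurwitz's theorem gives $\Theta_0(0)\ne0$.

Let $\Theta(0)\ne0$. By \eqref{szego} with $\nu\to\infty$, Lemma \ref{lem:ab} and Theorem \ref{th:Theta}, the solutions $\Phi_g$ converge off $f(\Lambda)$. The limit satisfies 1) and 2). Dividing by the same formula for the zero characteristic removes the prime form and gives \eqref{Phi}. Around $x\in K$ take a small disc whose boundary misses $\Lambda$. The matrices $(\Phi_g\circ f)e^{-\pi i\rho(x)\sigma_3}\Psi_g^{-1}$ have no jumps in this disc, and their singularities at the ends of the gaps are removable. They converge on the boundary, and hence inside. This proves 3).

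Now suppose that a solution exists although $\Theta(0)=0$. By Hurwitz's theorem there are $t_g\to1$ at which the theta constant of genus $g$ vanishes. So the problem for $E_g$ has no solution at $t_g$. Cover the sphere by finitely many small discs in such a way that $f(K)$ stays away from their boundaries and overlaps. In a disc meeting $f(K)$, the matrix $(\Psi_g\circ f_t^{-1})e^{\pi it\rho\sigma_3}$ is a local solution. In the other discs there are elementary local solutions which depend continuously on $t$. The quotients of local solutions define a holomorphic vector bundle on $\CP$, and the problem is solvable exactly when this bundle is trivial. As $g\to\infty$ and $t=t_g$, the transition matrices converge uniformly to those of the deformed problem, whose bundle is trivial. Triviality is an open condition, so we have a contradiction.
\end{proof}

By changing $f$ we can move any finite set of poles along arbitrary paths in $\C$ that avoid the other singular points. In the product below we drop the factors that contain none of the moving poles, and we group the two ends of each remaining gap together. The product then converges absolutely, since $\sum_k|\la_{2k+2}-\la_{2k+1}|<\infty$.

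\begin{theorem}\label{th:tau}
Where $\Theta(0)\ne0$, the residues $A_j$ of $\Phi_\la\Phi^{-1}$ at the poles solve the Schlesinger equations \eqref{sch}. The corresponding $\tau$-function is
\begin{equation}\label{tau}
\tau=\frac{\Theta(0)}{\Theta_0(0)}\prod_{j<k}(\la_j-\la_k)^{(-1)^{j+k}/8}.
\end{equation}
It is holomorphic, and it vanishes exactly where the deformed problem has no solution.
\end{theorem}

\begin{proof}
By Theorem \ref{th:Theta} and Vitali's theorem, the convergence $\Phi_g\to\Phi$ is locally uniform in $\la$ and in the moving poles. The matrices $A_j$ and $\hat A_j$ are integrals over a small circle around $\la_j$. So they are the limits of the matrices of genus $g$, together with their derivatives, and \eqref{sch} follows from Proposition \ref{prop:KK}.

Take the second expression in \eqref{KK}, multiply it by the constant $\theta_g(0)/\theta_g(\al)$, and drop the constant factors of the product. By \eqref{lim} the result converges locally uniformly to \eqref{tau}. Hence \eqref{taudef} passes to the limit as well. The last assertion follows from Theorem \ref{th:sol}.
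\end{proof}

\begin{remark}
If $E$ has finitely many gaps, then $K$ is empty, and every configuration of poles and every characteristic is admissible. The integral \eqref{Theta} is then a constant multiple of the theta series, and \eqref{tau} is \eqref{KK}. In infinite genus a restriction remains near $K$. There the poles lie on analytic arcs, $p_j$ is real and $q_j=0$. This is what makes $\mu$ positive, and we do not treat arbitrary complex data at the accumulation points.
\end{remark}

\section{Existence of Limit Solutions}

The set $E$ is \emph{homogeneous} if $|E\cap(x-r,x+r)|\ge cr$ for all $x\in E$ and $0<r<1$.

\begin{theorem}\label{th:hardy}
Let $E$ and $\al$ be arbitrary. If the initial problem has a Hardy solution, then the whole sequence $\Psi_g$ converges to it. If $E$ is homogeneous, a Hardy solution exists for every $\al$.
\end{theorem}

\begin{proof}
We use the positivity behind Zhou's vanishing lemma \cite{Z}. Let $J_g$ be the jump matrix for $E_g$. The matrix $J_g\sigma^{-1}$ equals $I$ on $E_g$ and is skew-Hermitian elsewhere. Let $\psi$ be a row of a Hardy solution $\Psi$, and let $u$ be the same row of $\Psi_g-\Psi$. Then $u_+=u_-J_g+\psi_-(J_g-J)$. The two Hardy spaces are orthogonal, so $\int_\R u_+\sigma^{-1}u_-^*\,dx=0$. The real part of this identity gives
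\[
\int_{E_g}|u_-|^2\le2\int_{E_g\setminus E}|\psi_-||u_-|,\qquad\text{so}\qquad
\|u_-\|_{L^2(E_g)}\le2\|\psi_-\|_{L^2(E_g\setminus E)} .
\]
The function $\det\Psi-1$ lies in $H^1+H^2$ and has no jump, so it vanishes. Thus $\Psi_g\Psi^{-1}-I$ also lies in $H^1+H^2$, and it is the Cauchy transform of its jump $\Psi_{g-}(J_g-J)\Psi_+^{-1}$. This jump is supported on $E_g\setminus E$, and its $L^1$ norm is at most $C\|\Psi_-\|^2_{L^2(E_g\setminus E)}\to0$. Hence $\Psi_g\Psi^{-1}\to I$ locally uniformly off $K$.

Now let $E$ be homogeneous. Let $\psi$ be a row of $\Psi_g$, and let $s/\la$ be the leading term of its off-diagonal entry at infinity. The function $\psi(\la)\sigma^{-1}\psi(\bar\la)^*$ has the jump $2|\psi_-|^2$ on $E_g$ and no other jump. At infinity it equals $\pm(s-\bar s)/\la+O(\la^{-2})$. Therefore
\begin{equation}\label{energy}
\int_{E_g}|\psi_-|^2dx\le2\pi|s| .
\end{equation}

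Next we use an argument of Logvinenko--Sereda type. Map $\R\cup\{\infty\}$ onto the unit circle by a M\"obius transformation, and put $v=|\psi_+|=|\psi_-|$ there. The function $\ln|\psi|$ is subharmonic off $E_g$, and on each side of the circle it is at most the Poisson integral of $\ln v$. Let $x$ be a point of the circle outside $E_g$, at distance $d$ from $E$. Averaging over the disc of radius $d/2$ about $x$ gives
\[
\ln v(x)\le\int\ln v(y)\,k_x(y)\,dy,
\]
where $k_x$ is a probability density comparable to $d/(d^2+|x-y|^2)$. By homogeneity, some subset of $E$ has $k_x$-mass exactly $b$, where $b\in(0,1)$ is a constant. Apply Jensen's inequality on this subset and on its complement. We get
\[
v(x)\le C\,\mathcal M(v1_E)(x)^{b}\,\mathcal Mv(x)^{1-b},
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Hence
\[
\|v\|_2^2\le\|v1_{E_g}\|_2^2+C\|v1_{E_g}\|_2^{2b}\|v\|_2^{2-2b},\qquad\text{and so}\qquad\|v\|_2\le C\|v1_{E_g}\|_2 .
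\]
Since $\psi$ is holomorphic in a fixed neighborhood of $\infty$, we have $|s|\le C\|v\|_2$. Together with \eqref{energy} this gives $\|v\|_2\le C$. Thus $\Psi_g-I$ is bounded in $H^2(\C^\pm)$. Since $J_g\to J$ boundedly, any weak limit is a Hardy solution.
\end{proof}

Let $G$ and $G_g$ be the Green functions of $\CP\setminus E$ and $\Omega_g$, and put $h_j=\sup_{I_j}G(\cdot,\infty)$ for $j\ge1$. Probabilities in the next theorem refer to independent $\al_j$, uniformly distributed modulo $1$. Boundedness means boundedness on each compact subset of $\CP\setminus\Lambda$.

\begin{theorem}\label{th:widom}
{\rm(a)} The $\Psi_g$ are bounded uniformly in $g$ and $\al$ if and only if $\sum h_j<\infty$. In that case a limit solution exists for every $\al$.

{\rm(b)} The $\Psi_g$ are bounded in probability if and only if $\sum h_j^2<\infty$. In that case a limit solution exists for almost every $\al$.
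\end{theorem}

Part (a) is in essence Widom's theorem \cite{W}. We include it because the same computation proves both parts.

\begin{proof}
Conjugation by $\sigma$ changes $\al$ into $-\al$, so it suffices to study the first row $(\psi_1,\psi_2)$ of $\Psi_g$. We recall Jacobi inversion on a real hyperelliptic curve \cite{Fay,SY}. The theta function in the numerator of this row has $g$ zeros on $\cL_g$, one on each oval $b_j$. Let $y_j\in\overline{I_j}$ be the projection of this zero. Put $\ep_j=1$ if it lies on the second sheet, and $\ep_j=-1$ otherwise. The map from $\al$ to the zeros is a bijection of $\R^g/\Z^g$ onto the product of the ovals. It carries Haar measure to $\det(dU^*_k(y_j))$, where the differentials $dU^*=B^{-1}dU$ are normalized on the ovals. This density is a multiple of $\prod_{j<k}|y_j-y_k|\prod_j|dy_j/w(y_j)|$. So, given the $y_j$, the signs $\ep_j$ are independent and uniform. Integrating over the other ovals shows that the $j$th zero has the law $dU_j^*$.

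The jump conditions show that $w\psi_1\psi_2$ is a polynomial. Together with \eqref{sym} they give $|\psi_1|=|\psi_2|$ on $E_g$. Put $X(\la)=\sum_{j\le g}\ep_jG_g(\la,y_j)$. Then
\begin{equation}\label{div}
\psi_1\psi_2=\frac{s\prod(\la-y_j)}{w},\qquad
\Big|\frac{\psi_2}{\psi_1}\Big|=e^{-G_g(\la,\infty)-X(\la)},\qquad
|s|=\capa(E_g)\,e^{-X(\infty)} .
\end{equation}

\emph{Sufficiency.} The function $\prod(\la-y_j)/w$ is the Stieltjes transform of a probability measure, so its modulus is at most $1/|\im\la|$. Hence, on bounded sets,
\[
\ln^+|\psi|\le C+\ln^+\frac1{|\im\la|}+|X(\infty)|+|X(\la)| .
\]
For $y\in I_j$ the function $G_g(\cdot,y)$ is positive and harmonic in both half-planes and near $\infty$. By Harnack's inequality and the Herglotz representation, its integral over a fixed bounded set is at most $CG_g(\infty,y)\le Ch_j$. Let $W\subset\C\setminus K$ be compact. For all but finitely many $j$, this function is subharmonic in a fixed neighborhood of $W$, and so it is at most $Ch_j$ on $W$. It follows that $\iint_W\ln^+\|\Psi_g\|$ is bounded in case (a). In case (b) its mean is bounded, by the orthogonality of the signs.

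For a fixed large $m$, the matrices $\Psi_g\Psi_m^{-1}$ with $g\ge m$ are holomorphic near $W$. So the integral controls them uniformly on compact subsets of the interior of $W$. This proves boundedness in both cases, and Montel's theorem gives a limit solution in case (a). In case (b), exhaust $\C\setminus K$ by compact sets and form a weighted sum of the corresponding integrals with bounded mean. By Fatou's lemma, for almost every $\al$ this sum is bounded along a subsequence. Montel's theorem applies again.

\emph{Necessity.} Let $c_j$ be the critical point of $G_g=G_g(\cdot,\infty)$ in $I_j$. The values $h_{j,g}=G_g(c_j)$ increase to $h_j$. The choice $y_j=c_j$, $\ep_j=-1$ in \eqref{div} gives $|s|\ge\capa(E)\exp\sum_jh_{j,g}$. This completes (a).

For (b) we show that $G_g(y_j)$ has a nondecreasing density on $[0,h_{j,g}]$. The forms $G_g'(x)\,dx/(x-c_l)$, $1\le l\le g$, extend to a basis of holomorphic differentials. Let $N_{kl}$ be the integral of the $l$th form over $I_k$. Integration by parts and Cauchy's theorem in $\C^+$ give
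\[
N_{kl}=\int_{I_k}\frac{G_g(x)\,dx}{(x-c_l)^2}>0\quad(k\ne l),\qquad\sum_{k=0}^gN_{kl}=0 .
\]
So $(-N_{kl})_{k,l\ge1}$ is strictly diagonally dominant, with positive diagonal and negative off-diagonal entries. Its inverse therefore has nonnegative entries. Thus
\[
dU_j^*=-r(x)\,dG_g,\qquad r(x)=\sum_l\frac{r_l}{x-c_l},\qquad r_l\ge0 .
\]
This is a positive measure on $I_j$, so $r\le0$ to the left of $c_j$ and $r\ge0$ to the right. On both parts $r$ decreases. Hence $|r|$ increases with $G_g$, as claimed.

Consequently the mean of $G_g(y_j)^2$ is at least $h_{j,g}^2/3$. Put $H_g=\sum_jh_{j,g}^2$. The sum $\sum_jG_g(y_j)^2$ is at most $H_g$, so it is at least $H_g/6$ with probability at least $1/5$. The Paley--Zygmund inequality for the signs now shows that $-X(\infty)\ge c\sqrt{H_g}$ with probability at least $c>0$. If $\sum h_j^2=\infty$, then $H_g\to\infty$, and by \eqref{div} the coefficient $s$ is not bounded in probability.
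\end{proof}

\begin{remark}
Theorem \ref{th:widom} does not assert that the limit solution is unique. Theorems \ref{th:sol} and \ref{th:tau} apply to each limit solution, with its own measure $\mu$.
\end{remark}

\appendix
\section{Convergence of the Theta Series}

By Poisson summation, $\theta_g(\al)$ is proportional to
\[
\vartheta(\al\,|\,T_g)=\sum_{m\in\Z^g}e^{-\pi m\cdot T_gm+2\pi im\cdot\al},\qquad T_g=Y^{-1}.
\]
Here $2\,m\cdot T_gm$ is the Dirichlet integral of the harmonic function in $\Omega_g$ with boundary values $\sum_{I_j>x}m_j$. It decreases with $g$, so the $T_g$ converge entrywise to a matrix $T$. The theta series of \cite{MT} is $\vartheta(\al\,|\,T)$, summed over finitely supported $m$. Put
\[
c_{jk}=\iint_{I_j\times I_k}\frac{dx\,dy}{(x-y)^2} .
\]

\begin{proposition}
The series $\vartheta(\al\,|\,T)$ converges absolutely if and only if $\sum_{0\le j<k}c_{jk}<\infty$. In that case $\vartheta(0\,|\,T)\le\exp\big(\frac18\sum_{j<k}c_{jk}\big)$.
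\end{proposition}

\begin{proof}
Take $m=e_j-e_k$, where $e_0=0$. Closing all gaps except $I_j$ and $I_k$ increases the Dirichlet integral. So the term of the series with this index is at least the nome of the resulting elliptic curve, and this nome is at least $c\min(c_{jk},1)$. This proves necessity.

For sufficiency we use Borchardt's mean. Let $\beta,\beta'$ run through $\{0,\frac12\}^g$. All terms in the duplication formula
\[
\vartheta(\beta\,|\,2T_g)^2=2^{-g}\sum_{\beta'}\vartheta(\beta'\,|\,T_g)\,\vartheta(\beta+\beta'\,|\,T_g)
\]
are positive. By the inequality of arithmetic and geometric means, the average over $\beta$ of $\ln\vartheta(\beta\,|\,2^kT_g)$ does not decrease with $k$. It tends to $0$, so it is at most $0$ for $k=0$. Thomae's formula gives
\[
\ln\frac{\vartheta(0\,|\,T_g)}{\vartheta(\beta\,|\,T_g)}=\frac14\sum_{0\le j<k\le g,\ \beta_j\ne\beta_k}c_{jk},\qquad\beta_0=0 .
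\]
Averaging over $\beta$, we get $\ln\vartheta(0\,|\,T_g)\le\frac18\sum_{j<k}c_{jk}$. It remains to let $g\to\infty$.
\end{proof}

For example, the set $E=\{0\}\cup\bigcup_{j\ge0}[4^{-j},2\cdot4^{-j}]$ is homogeneous, and $c_{j,j+1}$ is the same for all $j\ge1$ when the gaps are listed from right to left. Its theta series diverges, while \eqref{Phi} and \eqref{tau} hold for every real $\al$.

\end{document}
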